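# Glasses like Ar:N₂ have no power-law strain gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ar:N₂ has been argued to be a non-universal glass because it lacks a class of two-level systems (TLSs) with weak strain coupling and small bias energies. The argument assumes that strongly interacting TLSs cannot open a deep gap in their own density of states, even through collective excitations. We prove this for the exact ground state of a three-dimensional TLS Hamiltonian with random biases and random 1/r³ interactions. The proof holds at any interaction strength, is uniform in the volume, and includes clusters of every size. For a single class of TLSs the density of states at energy E is reduced by at most a factor exp[C(ln ln(U/E))³], where U is the interaction scale. It therefore falls more slowly than any power of E. Power laws remain excluded for arbitrary strain couplings, as long as no bias distribution is narrow. Weak coupling and small bias are thus each necessary for the gap on which the two-TLS explanation of universality rests.

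## I. INTRODUCTION

Below a few kelvin, disordered solids of very different structure attenuate phonons in almost the same way [1]. The standard tunneling model [2] attributes this to two-level systems (TLSs). It expresses the attenuation through a single tunneling strength, whose small and nearly universal value it takes from experiment.

The two-TLS model [3] derives this value from the presence of two classes of TLSs. One class couples to the strain more weakly than the other, by a factor g ≈ 0.02, and its bias energies are smaller by the same factor. These TLSs open a power-law gap in the density of states (DOS) of the strongly interacting ones [4], and are then left to determine the attenuation. Calculations for KBr:CN support this picture [5].

Gaita-Ariño, González-Albuixech and Schechter [6] used the picture as a criterion. They computed biases and strain couplings for three types of one- and two-site excitations in Ar:N₂, mainly in two dimensions, and found no class with weak coupling and small bias. They concluded that Ar:N₂ is non-universal, in line with its thermal conductivity [7]. Larger clusters were not examined. More basically, the conclusion presupposes that without the weak class the strongly interacting TLSs remain abundant at low energies.

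Existing theory suggests this but does not establish it. Stability against pair flips [8], treated self-consistently, gives a logarithmic gap for a single class of TLSs [9,10]. Simulations of pair-stable states have been fitted both by a logarithm [4] and by a power law [11]. However, pair stability is only a necessary condition on a ground state. In the three-dimensional Coulomb glass, many-particle conditions are believed to turn the quadratic gap into an exponential one [12]. The criterion of Ref. [6] needs a *lower* bound on the DOS, which requires stability against all clusters at once. We know of no earlier bound of this kind for the dipolar gap.

In this paper we prove such a bound in three dimensions. The proof shows that the gap limits itself. Soft excitations merge into ever larger clusters, and large clusters are inefficient at destabilizing a distant TLS.

## II. METHODS

The TLSs occupy an arbitrary finite set $\Omega\subset\mathbb Z^3$. As in Refs. [4,11], we neglect tunneling amplitudes when calculating the DOS and take

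$$H(s)=-\sum_j h_js_j-\sum_{i<j}J_{ij}s_is_j,\qquad s_j=\pm1. \tag{1}$$

Let $\gamma_j\in(0,1]$ be the strain coupling of TLS $j$, in units of the largest one. All $J_{ij}$ and $h_j$ are independent, and we make two assumptions.

**(A)** $J_{ij}$ is a centered Gaussian whose standard deviation lies between $\beta$ and $1$ times $U\gamma_i\gamma_j/r_{ij}^3$, with $\beta>0$.

**(B)** $h_j$ has a positive density $\varphi_j$ satisfying

$$|\ln\varphi_j(x)-\ln\varphi_j(x')|\le |x-x'|/W_j,\qquad W_j\ge\gamma_jU/\theta .$$

Assumption (A) allows a short-distance cutoff. It also covers diluted fcc and hcp lattices, whose sites can be moved to a fine cubic grid with bounded changes of distance ratios. Assumption (B) holds for Lorentzian and logistic distributions, and for a Gaussian core with exponential tails. It lets the bias width $W_j$ shrink in proportion to $\gamma_j$, as in the two-TLS model. The ratio $\theta$ of interaction to disorder need not be small.

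The two properties examined in Ref. [6] are measured by

$$g_\gamma=\min_j\gamma_j,\qquad g_W=\min\{1,\ \theta\min_jW_j/U\}\ \ge g_\gamma .$$

In the two-TLS model both are of order $g$. The excitation energy of TLS $j$ in the ground state is $E_j=2s_j(h_j+\sum_iJ_{ij}s_i)$. Its probability density $P_j(E)$ is the DOS. Without interactions, $P_j(0)=\varphi_j(0)$.

Throughout, $c$ and $C$ are positive constants that depend only on $\theta$ and $\beta$. In the proofs we set $U=1$, $a_j=\gamma_j^2$ and $\kappa_j=1/W_j$. Then $\kappa_j\gamma_j\le\theta$ and $\kappa_j\le\theta/g_W$. Integrating (B) gives

$$\varphi_j\le\kappa_j/2,\qquad \varphi_j(x)\le\kappa_j\min\Big\{\int_x^\infty\varphi_j,\ \int_{-\infty}^x\varphi_j\Big\}. \tag{2}$$

We use the notions of critical droplet and flexibility due to Newman and Stein [13]. Minimize $H$ with $s_j$ pinned to $+1$, and then with $s_j$ pinned to $-1$. The two minimizers are almost surely unique and do not depend on $h_j$. The set $D_j$ on which they differ is the *critical droplet* of $j$. They exchange stability at a threshold $h_j=t_j$, which is also independent of $h_j$.

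The *flexibility* $F_j=2|h_j-t_j|$ is the lowest energy of any excitation that flips $j$. By Eq. (2),

$$\Pr(F_j\le\delta)\le\kappa_j\delta/2, \tag{3}$$

the analogue of Wegner's estimate [14]. These definitions and Eq. (3) also apply when other spins are pinned.

We also use a monotonicity property familiar from spin glasses [15]. Moving any $h_j$ in the direction of $s_j$ cannot increase $H(s)-\min H$. In particular, a minimizer remains a minimizer. We call this operation *raising*.

Finally, define the weight of a set by $M(D)=\sum_{i\in D}a_i$. For $X$ independent of $h_j$, write $\langle X\rangle_j=\mathbb E[\varphi_j(t_j)X]$. For a lattice cube $V$ of volume $|V|$, let

$$w(V)=\frac1{|V|}\sum_{j\in V}a_j\big\langle M(D_j\cap V)^{-1/2}\big\rangle_j . \tag{4}$$

Sums run over occupied sites only. Since $M(D_j\cap V)\ge a_j$, we have $w(V)\le\theta/2$.

## III. RESULTS

**Theorem.** *Assume (A) and (B). For every finite $\Omega$, every $j\in\Omega$ and $0<E\le\gamma_jU$, with $L=3+\ln(U/E)$,*

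$$P_j(E)\ge\varphi_j(0)\,e^{-\Gamma},\qquad 
\Gamma=C\min\Big\{L,\ \frac{\ln^3L}{g_\gamma},\ \Big(\frac{L\ln^3L}{g_W}\Big)^{1/2}\Big\}. \tag{5}$$

The first entry excludes a hard gap in all cases. The second excludes a power law when there are no weakly coupled TLSs. The third excludes it when there are no narrow bias distributions, however small some couplings may be.

We first show that $w(V)$ controls the sensitivity of the ground state to a distant TLS. We then show that $w(V)$ decays with the size of $V$, and finally combine all length scales.

### A. Sensitivity to a weak field

**Lemma 1.** *Add to the biases in a cube $V$ independent centered Gaussians $v_j$ with standard deviations at most $\gamma_j/|V|$. The ground state changes with probability at most $Cw(V)$.*

*Proof.* Fix the interactions and the biases outside $V$. The space of biases in $V$, with density $\Phi=\prod_j\varphi_j$, splits into convex polyhedra on which the ground state is constant. Consider a facet $f$ across which the set $D\subset V$ of spins in $V$ flips. Its normal $n_D$ has entries $\pm1$ on $D$ and zero elsewhere. Put $\mu(f)=|D|^{-1/2}\int_f\Phi\,dA$.

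A generic line parallel to the $h_j$ axis crosses exactly one facet. It does so at $h_j=t_j$, and there $D=D_j\cap V$. Projecting along this axis, multiplying by $a_jM(D)^{-1/2}$ and summing over $j$ gives

$$|V|\,w(V)=\mathbb E\sum_f\mu(f)\sqrt{M(D)} .$$

The points $h$ for which the segment $[h,h+v]$ meets $f$ form a prism. By (B), its probability is at most $\mu(f)\,|v\cdot n_D|\exp(\sum_j\kappa_j|v_j|)$. Each $\kappa_jv_j$ has standard deviation at most $\theta/|V|$, so $\mathbb E\exp(2\sum_j\kappa_j|v_j|)\le C$. By the Cauchy–Schwarz inequality, the average of the prism probability over $v$ is at most $C\mu(f)\sqrt{M(D)}/|V|$. Summing over facets proves the lemma. ∎

### B. Merging of droplets

Divide $V$ into equal cubes of volume $|B|$, and let $B_j$ be the one containing $j$. For $m>0$, call $j$

- *isolated* if $M(D_j\cap B_j)\ge m$ and $M(D_j\cap V)<1.2m$;
- *merged* if $0.8m\le M(D_j\cap B_j)\le1.4m$ and $M(D_j\cap V)\ge1.6m$.

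Let $p_m$ and $q_m$ be the values of $|V|^{-1}\sum_{j\in V}a_j\langle\mathbf 1\rangle_j$, where $\mathbf 1$ is the indicator of the first and second property respectively. Note that $p_m\le\theta/2$.

**Lemma 2.** *There is a constant $C_2$ such that $q_m\ge c\,p_m^2$ whenever $|V|/|B|\ge C_2(1+m)/(g_Wp_m^3)$.*

*Proof.* Write $p=p_m$, and set

$$\varepsilon=m/|V|,\qquad \delta=C_1\varepsilon/p .$$

We choose $C_1$ large and then $C_2$ larger. This ensures that $2\varepsilon\le\delta\le g_W$, and that $|B|/|V|$ and $\delta|B|/g_W$ are as small a multiple of $p^2$ as we need. Because $\delta\le g_W$, shifting the argument of any $\varphi_j$ by at most $\delta$ changes it by a bounded factor.

*(a) Four states.* Fix sites $j\ne k$ in $V$ and signs $\sigma,\tau$. Let $s^0,s^1,s^2,s^{12}$ be the minimizers in the four sectors in which $(s_j,s_k)$ is pinned to $(\sigma,\tau)$, $(-\sigma,\tau)$, $(\sigma,-\tau)$ and $(-\sigma,-\tau)$. These states do not depend on $h_j,h_k$, and neither does

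$$K=H(s^{12})+H(s^0)-H(s^1)-H(s^2).$$

Let $(x,y)$ be the value of $(h_j,h_k)$ at which $s^0,s^1,s^2$ are degenerate. Relative to $s^0$, the energies of $s^1,s^2,s^{12}$ are

$$\xi=2\sigma(h_j-x),\qquad\eta=2\tau(h_k-y),\qquad\xi+\eta+K. \tag{6}$$

Let $R_1$ and $R_2$ be the sets on which $s^1$ and $s^2$ differ from $s^0$. Let $\mathcal E$ be the event that

$$M(R_1\cap B_j)\ge m,\quad M(R_2\cap B_k)\ge m,\quad M(R_{1,2}\cap V)<1.2m,\quad K\ge-2\delta .$$

For a quantity $X$ that depends on $j,k,\sigma,\tau$ but not on $h_j,h_k$, define

$$\nu(X)=|V|^{-2}\sum_{j,k:\,B_j\ne B_k}\ \sum_{\sigma,\tau}a_ja_k\,\mathbb E[\varphi_j(x)\varphi_k(y)X].$$

We identify events with their indicators. The weight $a_ja_k\varphi_j\varphi_k$ is at most $\theta^2/4$.

*(b) There are many pairs.* Let $N$ be the total weight of the isolated sites with $F_j\le\delta$. Then $\mathbb EN\ge c\,\delta p|V|=cC_1m$.

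In the double sum $N^2$, the pairs with $k\in D_j$ or $j\in D_k$ contribute at most $2.4mN$. For large $C_1$, the remaining pairs therefore have expected weight at least

$$(\mathbb EN)^2-2.4m\,\mathbb EN\ge c(\delta p|V|)^2 .$$

Take such a pair, and let $(\sigma,\tau)$ be its spins in the ground state. Then $D_j=R_1$, $D_k=R_2$ and $0\le\xi,\eta\le\delta$. Also $\xi+\eta+K\ge0$. Hence $\mathcal E$ holds if $B_j\ne B_k$, and in any case $(h_j,h_k)$ lies in a square of side $\delta/2$ with a corner at $(x,y)$.

Integrating over this square, the pairs with $B_j=B_k$ contribute at most $C\delta^2|V||B|$. The others contribute at most $C\delta^2|V|^2\nu(\mathcal E)$. Therefore

$$\nu(\mathcal E)\ge c\,p^2. \tag{7}$$

*(c) The coupling $K$ is not small.* Let $A=B_j\cup B_k$. Call the four states *additive* if $s^{12}_i=s^1_i+s^2_i-s^0_i$ for all $i\in A$. In that case $R_1$ and $R_2$ are disjoint within $A$, and $s^{12}$ differs from $s^0$ in $A$ exactly on their union. Define

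$$\mathcal G=\mathcal E\cap\{|K|\ge\varepsilon\}\cap\{\text{additive if }K<0\}.$$

We claim that $\nu(\mathcal G)\ge c\,\nu(\mathcal E)$.

First discard two exceptional events.

1. Some $i\in A\setminus\{j,k\}$ has flexibility at most $\delta$ in one of the four sectors. By Eq. (3), this has probability at most $C\delta|B|/g_W$.
2. The states are not additive and $|K|\le2\delta$. As a function of $h_i$, $K$ is piecewise linear with at most five pieces. Its slope has modulus at least 2 wherever additivity fails at $i$. By Eq. (2), this event also has probability at most $C\delta|B|/g_W$.

By Eq. (7), the discarded part has $\nu$-measure at most $\nu(\mathcal E)/2$. In the rest of $\mathcal E$, the points with $|K|\ge\varepsilon$ belong to $\mathcal G$.

For the points with $|K|<\varepsilon$, shift the interactions by $\pm\zeta$, where

$$\zeta_{ii'}=\frac\varepsilon2\,\frac{s_i^0s_{i'}^0\,a_ia_{i'}}{M(R_1\cap B_j)\,M(R_2\cap B_k)},\qquad i\in R_1\cap B_j,\quad i'\in R_2\cap B_k .$$

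The shift changes each energy by at most $\varepsilon/2$, and by an amount that depends only on the spins in $A$. Since the first exceptional event was discarded, all four minimizers are unchanged. Also, $x$ and $y$ move by at most $\varepsilon/2$. By additivity $K$ changes by $\mp2\varepsilon$, so both shifted points lie in $\mathcal G$.

Each of the two maps is a piecewise translation. Each is injective, because $\zeta$ can be read off from the unchanged minimizers. By (A),

$$\|\zeta\|^2\equiv\sum\frac{\zeta_{ii'}^2}{\operatorname{Var}J_{ii'}}\le\frac{C\varepsilon^2|V|^2}{m^2}=C .$$

The Gaussian density $\rho$ of the interactions satisfies $\rho(J+\zeta)+\rho(J-\zeta)\ge2e^{-\|\zeta\|^2/2}\rho(J)$. So the points with $|K|<\varepsilon$ have $\nu$-measure at most $C\nu(\mathcal G)$. This proves the claim.

*(d) There are few other soft sites.* Let $Y$ be $2.4m$ plus the weight of those $i\in V\setminus(R_1\cup R_2)$ whose flexibility is at most $\varepsilon$ in the sector of $s^0$ or of $s^2$.

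Suppose that $\mathcal E$ holds and $i\notin R_1\cup R_2$, and raise $h_i$ in the direction of $s^0_i$. This leaves $s^0,s^1,s^2,x,y$ unchanged and cannot decrease $K$. So, with all other variables fixed, the event $\mathcal E\cap\{i\notin R_1\cup R_2\}$ with a given value of $s_i^0$ is empty or a half-line in $h_i$.

Along the half-line both flexibilities of $i$ grow with slope 2. They can be at most $\varepsilon$ only within $\varepsilon/2$ of its end. By Eq. (2), this segment carries a fraction at most $\kappa_i\varepsilon/2$ of the probability of the half-line. Summing over $i$ with $a_i\kappa_i\le\theta$ gives

$$\nu(\mathcal E\,Y)\le Cm\,\nu(\mathcal E). \tag{8}$$

*(e) Counting.* On $\mathcal G$, restrict $h_k$ to the following window of length $\varepsilon/2$, and use Eq. (6).

- If $K\ge\varepsilon$, take $-\varepsilon<\eta<0$. The minimizers with only $j$ pinned are then $s^2$ and $s^1$.
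- If $K\le-\varepsilon$, take $0<\eta<\varepsilon$. They are then $s^0$ and $s^{12}$.

In both cases $|t_j-x|\le\delta$, and within $A$ the droplet $D_j$ equals the symmetric difference of $R_1$ and $R_2$. Each $R$ has weight below $0.2m$ in the cube of the other. So $D_j$ has weight between $0.8m$ and $1.4m$ in each of $B_j$ and $B_k$, and $j$ is merged.

It remains to control how many sites $k$ can lead to the same configuration. Pin only $s_j=\sigma$. Let $S^\sigma$ be the set of sites in $V\setminus\{j\}$ whose flexibility is then at most $\varepsilon$.

In the window, $k\in S^\sigma$. Moreover $M(S^\sigma)\le Y$. Indeed, a state that makes $i\notin R_1\cup R_2$ belong to $S^\sigma$ lies in the sector of $s^0$ or $s^2$, and within $\varepsilon$ of that sector's minimum.

We now insert the inequality

$$1\ge\frac12\sum_\sigma\sum_{k\in S^\sigma}\frac{a_k}{M(S^\sigma)}$$

into the definition of $q_m$, and integrate $h_k$ over the windows. The two values of $\tau$ cost at most a further factor 2. Using the Cauchy–Schwarz inequality, the claim in (c), and Eqs. (7) and (8),

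$$q_m\ge c\,\varepsilon|V|\;\nu(\mathcal G/Y)\ge c\,m\,\frac{\nu(\mathcal G)^2}{\nu(\mathcal E\,Y)}\ge c\,\nu(\mathcal E)\ge c\,p^2 .\qquad∎$$

### C. Decay of the sensitivity

**Lemma 3.** *Let $L\ge3$ and $g_W\ge1/L$. There is an integer $b\le C\ln L$ such that every cube $V$ of side $2^n$, with $T=\lfloor n/b\rfloor\ge1$, satisfies*

$$w(V)\le\frac2L+C\min\Big\{\frac1{g_\gamma T},\ \frac1{\sqrt{g_WT}}\Big\}. \tag{9}$$

*Proof.* Consider first one cube $V'$ divided into $8^b$ cubes $B$. Let $u$ be the average of $w(B)$ over these cubes. Abbreviate $M_B=M(D_j\cap B_j)$ and $M_V=M(D_j\cap V')$. Then

$$d\equiv u-w(V')=|V'|^{-1}\sum_ja_j\big\langle M_B^{-1/2}-M_V^{-1/2}\big\rangle_j\ge0 .$$

We show that, for $u\ge1/L$,

$$d\ge c\,\psi(u),\qquad\psi(u)=u^2\max\{g_\gamma,\ g_Wu\}. \tag{10}$$

Define $\sqrt{m_-}=\max\{g_\gamma,\ g_Wu/4\theta\}$ and $\sqrt{m_+}=4\theta/u$. Split the contributions to $u$ into four parts.

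- Those with $M_V>1.1M_B$ give at most $Cd$.
- Those with $M_B>m_+$ give at most $u/8$.
- Those with $M_B<m_-$ give nothing if $\sqrt{m_-}=g_\gamma$. Otherwise they give at most $u/8$, because $\gamma_j\le\sqrt{M_B}$ and so $a_j\varphi_jM_B^{-1/2}\le\gamma_j\kappa_j/2\le\theta\sqrt{m_-}/2g_W$.
- In all remaining cases $j$ is isolated for one of the values $m=1.05^rm_-\le m_+$, with $r=0,1,\dots$. These give at most $\sum_mp_m/\sqrt m$.

Thus either $d\ge cu$, which implies Eq. (10), or $\sum_mp_m/\sqrt m\ge u/2$.

In the second case let $Q=\sum_mm^{-1/2}\le C/\sqrt{m_-}$. Keep only the values of $m$ with $p_m\ge u/4Q$. They still contribute at least $u/4$. They satisfy $p_m\ge c\,g_Wu^2$ and $m\le Cu^{-2}$. Lemma 2 therefore applies to all of them once $8^b\ge CL^{12}$, and this fixes $b$.

A merged site has $M_B^{-1/2}-M_V^{-1/2}\ge c/\sqrt m$, and a site is merged for only boundedly many of our values of $m$. Summing over the retained values,

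$$d\ge c\sum_m\frac{q_m}{\sqrt m}\ge c\sum_m\frac{p_m^2}{\sqrt m}\ge\frac{c\,u^2}{Q}\ge c\,\psi(u).$$

This proves Eq. (10). It follows that $d\ge c[\psi(u)-\psi(1/L)]$ for every $u$.

Now let $w_t$ be the average of $w$ over the cubes of side $2^{tb}$ that tile $V$. The sequence $w_t$ is nonincreasing, and $w(V)\le w_T$. Since $\psi$ is convex, averaging over cubes gives

$$w_t-w_{t+1}\ge c\,[\psi(w_t)-\psi(1/L)].$$

If $w_T\le2/L$ we are done. Otherwise $\psi(1/L)\le\psi(w_t)/4$ for all $t\le T$. Each step then increases $1/w_t$ by at least $cg_\gamma$, and $1/w_t^2$ by at least $cg_W$. This gives Eq. (9). ∎

### D. Proof of the theorem

Place the TLS of interest at the origin, and put $v_j=J_{0j}$. For the system without site 0 and with biases $f$, write $H(s;f)$ for the energy, $s(f)$ for the ground state and $e(f)$ for its energy. Define

$$s^*=s(h+v),\qquad G=H(s^*;h-v)-e(h-v)\ge0 .$$

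The state $(s_0=+1,s^*)$ is the ground state of the full system exactly when $2(h_0+v\cdot s^*)>G$. In that case $E_0=2(h_0+v\cdot s^*)$. Integrating over $h_0$ gives

$$P_0(E)\ge\tfrac12\,\mathbb E\big[\varphi_0(E/2-v\cdot s^*)\,\mathbf 1(G<E)\big].$$

Since $E\le\gamma_0$ and $\kappa_0\gamma_0\le\theta$, it is enough to prove that

$$\Pr\big(G<E,\ |v\cdot s^*|\le C\gamma_0\big)\ge e^{-\Gamma}. \tag{11}$$

*Two averages.* With the other variables fixed, $s_j^*$ is the sign of $h_j+v_j$ minus a threshold. Its average over $h_j$ is therefore a $\kappa_j$-Lipschitz function of $v_j$, so

$$\mathbb E[v_js_j^*]\le\kappa_j\operatorname{Var}v_j\le\theta\gamma_0^2/r_{0j}^6 . \tag{12}$$

Optimality of $s^*$ and $s(h)$ gives $v\cdot s^*\ge v\cdot s(h)$. Conditional on $s(h)$, the right-hand side is a centered Gaussian with standard deviation at most $C\gamma_0$. Together with Eq. (12), this gives $\mathbb E|v\cdot s^*|\le C\gamma_0$.

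Next let $z$ be the part of $v$ outside the cube $[-2^{n_*},2^{n_*})^3$, and let $f=h+v-z$. Define

$$G_{\rm far}(h,v)=H(s^*;f-z)-e(f-z)=e(f+z)-e(f-z)+2z\cdot s^* .$$

The first two terms on the right have zero mean difference, by the symmetry of $z$. So Eq. (12) gives $\mathbb EG_{\rm far}\le C8^{-n_*}$. Choose $n_*\le CL$ so that this is at most $E/8$.

*Reversing the near field.* For $0\le n<n_*$, divide $[-2^{n+1},2^{n+1})^3\setminus[-2^n,2^n)^3$ into 56 cubes of side $2^n$. Add the seven unit cubes of $[-1,1)^3\setminus\{0\}$. We call these at most $CL$ cubes *blocks*. In a block $V$, the standard deviation of $v_j$ is at most $\gamma_j/|V|$.

Visit the blocks in turn. In each, reverse the sign of $v$ if this leaves $s(h+v)$ unchanged. Otherwise leave $v$ as it is and call the block *rejected*. This is a Metropolis step. It is an involution that preserves the joint law of $(h,J,v)$.

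Hence the law before every step is the original one. Condition on $v$ outside $V$, which only shifts the densities $\varphi_j$ there. Lemma 1, applied to both signs of $v$, bounds the rejection probability $\lambda_V$ by $Cw(V)$.

Assume for now that $g_W\ge1/L$. We sum Eq. (9) over the blocks, using $w\le\theta/2$ for $n<b$. This gives

$$\Lambda\equiv1+\sum_V\lambda_V\le C\min\Big\{\frac{\ln^2L}{g_\gamma},\ \Big(\frac{L\ln L}{g_W}\Big)^{1/2}\Big\}. \tag{13}$$

The final field $\tilde v$ equals $-v$ on the accepted blocks and $v$ elsewhere. We have $s(h+\tilde v)=s^*$, and $(h,J,\tilde v)$ has the original law.

Let $y_V=\sum_{j\in V}\kappa_j|v_j|$. Its mean is at most $\theta$, and its standard deviation is at most $\theta|V|^{-1/2}$. The sum of $y_V$ over the rejected blocks thus has mean at most $C\Lambda$. By Markov's inequality, the following four statements hold together with probability at least $1/2$:

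1. $G_{\rm far}(h,\tilde v)<E$.
2. $|v\cdot s^*|\le C\gamma_0$.
3. At most $8\Lambda$ blocks are rejected.
4. The sum of $y_V$ over the rejected blocks is at most $C\Lambda$.

There are at most $(CL)^{8\Lambda}$ sets of at most $8\Lambda$ blocks. So for some fixed set $\mathcal R$, the event that these statements hold and the rejected set is $\mathcal R$ has probability at least $\frac12(CL)^{-8\Lambda}$.

*Repairing the rejected blocks.* On this event, replace $h_j$ by $h_j'=h_j+2|v_j|s_j^*$ in the blocks of $\mathcal R$. This is a raising, so $s(h'+v)=s^*$. Furthermore,

$$h'-v=(h+\tilde v-2z)+2\,(|v|s^*-v)\,\mathbf 1_{\mathcal R},$$

with products taken site by site. The last term is again a raising. Hence $G(h',v)\le G_{\rm far}(h,\tilde v)<E$, and the new point belongs to the event in Eq. (11).

For fixed $J$ and $v$, the map $h\mapsto h'$ is a piecewise translation. It is injective because it preserves $s^*$. By (B) and statement 4, it lowers the probability density by at most a factor $e^{C\Lambda}$.

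The probability in Eq. (11) is therefore at least $e^{-C\Lambda\ln L}$. With Eq. (13), this gives the second and third entries in Eq. (5).

For the first entry, skip the reversals, set $\tilde v=v$, and repair all blocks. The sum of all the $y_V$ has mean at most $CL$, so the same argument gives $e^{-CL}$. This does not use $g_W\ge1/L$. If $g_W<1/L$, the first entry is the smallest of the three, so nothing more is needed. ∎

## IV. DISCUSSION AND CONCLUSIONS

If tunneling amplitudes are independent of the biases, as is usually assumed [2,4], the tunneling strength at energy $E$ is proportional to $\sum_j\gamma_j^2P_j(E)$. By Eq. (5), every TLS with $\gamma_j\ge E/U$ keeps at least a fraction $e^{-\Gamma}$ of its non-interacting contribution. For a single class of TLSs, this fraction is at least

$$\exp\{-C\ln^3[3+\ln(U/E)]\}.$$

The logarithmic gap of Refs. [9,10] is thus not turned into a power law or a hard gap by many-body constraints. Within our model, a single-class power law like the one fitted in Ref. [11] can hold only over a limited range of energies.

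The calculations of Ref. [6] for Ar:N₂ found a broad range of couplings, including accidentally small ones, but no class with narrow biases. In Eq. (1) this corresponds to $g_W$ of order one with arbitrary $g_\gamma$. The third entry of Eq. (5) then gives $P_j(E)\ge\varphi_j(0)(E/U)^{o(1)}$ as $E\to0$.

This statement is three-dimensional and includes every cluster built from the elementary TLSs. No such cluster, whatever its size or its net strain coupling, can take over the role that CN⁻ flips play in KBr:CN. Large clusters do occur, by Lemma 3, but their growth is what keeps the gap shallow.

The theorem also makes the necessary condition proposed in Ref. [6] quantitative. Suppose that a gap of power-law depth is reached at some energy, so that $P_j(E)\le\varphi_j(0)e^{-\alpha L}$. Then Eq. (5) forces both

$$g_\gamma\le\frac{C\ln^3L}{\alpha L}\qquad\text{and}\qquad g_W\le\frac{C\ln^3L}{\alpha^2L}.$$

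A power-law gap that extends over many decades therefore needs weakly coupled TLSs, and it needs TLSs with narrow biases. The CO flips of Ar:N₂:CO are the candidates for this role [6].

Our result has limits. It concerns the ground state of Eq. (1) with independent random interactions, not the tensorial elastic kernel or a quenched state. Assumption (B) excludes exactly Gaussian tails of the biases. That the elementary TLSs of Ar:N₂ have no narrow bias distribution remains an input from Ref. [6]. The constants have not been evaluated, so Eq. (5) does not give a number for the attenuation at 1 K. It excludes the power-law gap of the two-TLS mechanism, not other proposed routes to universality [16]. It would be of interest to close the remaining distance between Eq. (5) and the predicted $1/\ln(U/E)$ law.
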